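\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{len}

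\begin{document}

\title[Formal generators and graded gentle algebras]{Formal generators and the closure of graded gentle algebras under derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded algebras derived equivalent to a given one are the endomorphism algebras of the formal generators of its perfect derived category. Unlike tilting complexes, such generators can have self-extensions and can move in families. In this paper we prove that every graded algebra derived equivalent to a graded gentle algebra is graded Morita equivalent to a graded gentle algebra. The ground field is algebraically closed of any characteristic, and there is no restriction on the grading, the dimension or the global dimension. This extends the theorem of Schr\"oer and Zimmermann to partially wrapped Fukaya categories of surfaces, and proves a conjecture of Barmeier, Schroll and Wang for all surfaces without orbifold points. The proof studies the class that a formal generator defines in the first Hochschild cohomology space. It also shows that gradings can be transferred between any two derived equivalent finite dimensional graded algebras, which extends a theorem of Rouquier.
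\end{abstract}

\maketitle

\section{Introduction}

A $\ZZ$-graded algebra $A$ over a field $\kk$ can be viewed as a dg algebra with zero differential, and as such it has a perfect derived category $\per A$. An object $T$ of $\per A$ is a \textbf{formal generator} if it generates $\per A$ as a thick subcategory and its derived endomorphism dg algebra is quasi-isomorphic to its cohomology
\[
\End^*(T)=\bigoplus_{n\in\ZZ}\Hom(T,T[n]).
\]
By Keller's theorem \cite{Keller94}, these algebras $\End^*(T)$ are exactly the graded algebras derived equivalent to $A$. When everything is concentrated in degree zero one recovers Rickard's tilting complexes \cite{Rickard}. The graded theory is harder to use. To be tilting is a vanishing condition, which can be checked in the triangulated category and which forces rigidity. Formality is a condition on all higher products at once, and it allows morphisms of every degree.

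Gentle algebras \cite{AH,ASk} are a class for which the difference matters. By the work of Haiden, Katzarkov and Kontsevich \cite{HKK} and of Lekili and Polishchuk \cite{LP}, partially wrapped Fukaya categories of graded surfaces with stops are perfect derived categories of \emph{graded} gentle algebras; see also \cite{OPS}. The known formal generators come from dissections of the surface, and one would like to know whether dissections account for all graded algebras with this derived category.

In the ungraded finite dimensional case, Schr\"oer and Zimmermann \cite{SZ} proved that gentle algebras are closed under derived equivalence, and Amiot, Plamondon and Schroll \cite{APS} gave a geometric proof. In the graded case, the results of \cite{LP}, of Jin, Schroll and Wang \cite{JSW} and of Opper \cite{Opper1} decide when two homologically smooth or finite dimensional graded gentle algebras are derived equivalent, but they assume that both algebras are gentle. Barmeier, Schroll and Wang \cite{BSW} conjectured that every graded algebra derived equivalent to a graded gentle, or more generally skew-gentle, algebra comes from a formal dissection of the associated surface; see also \cite{BW}.

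We approach this question through Hochschild cohomology. Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez \cite{CSSS} computed it, with its cup product and Gerstenhaber bracket, for all gentle algebras, including the infinite dimensional ones. Graded versions are due to Opper \cite{Opper2} and to Bian, Schroll, Solotar, Wang and Wen \cite{BSSWW}. A formal generator $T$ determines an \emph{Euler class} in $\HH^1(A)$, given by the derivation of $\End^*(T)$ that multiplies each element by its degree. We use the cup product and the bracket to place this class in a finite dimensional representation of a group of autoequivalences. The conjugacy of maximal tori then moves $T$ to a generator that lifts to a Galois covering of $A$. On the covering it is rigid, and the theorem of Schr\"oer and Zimmermann becomes available.

Several ideas come from earlier work. For ungraded finite dimensional algebras, Huisgen-Zimmermann and Saor\'in \cite{HZS} and Rouquier \cite{Rouquier} proved that the identity component of the outer automorphism group is a derived invariant, and Rouquier used this to transfer gradings. That invariance fails for graded algebras (Example~\ref{ex:kronecker}), but we show that the transfer of gradings survives. The link between formality and Euler derivations appears in \cite{Kaledin,AbS}, and what we call connections are the equivariant structures of Seidel and Solomon \cite{SS}. Commuting torus actions on minimal models have recently been used by Pan \cite{Pan} in the study of cluster equivalence.

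Our main results are these:
\begin{itemize}
\item Theorem~\ref{thm:main} shows that a graded algebra derived equivalent to a graded gentle algebra is graded Morita equivalent to a graded gentle algebra. To our knowledge, for infinite dimensional gentle algebras this is new even without a grading.
\item Theorem~\ref{thm:gradable} shows that, up to an autoequivalence, formal generators are compatible with additional gradings. It applies to gentle algebras and to all finite dimensional graded algebras.
\item Theorem~\ref{thm:transfer} transfers gradings between derived equivalent finite dimensional graded algebras. As a consequence, the endomorphism algebra of a formal generator is always that of a tilting object over a regraded algebra (Corollary~\ref{cor:tilting}).
\item Corollary~\ref{cor:surface} proves the conjecture of \cite{BSW} for surfaces without orbifold points. We do not prove it in the presence of orbifold points.
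\end{itemize}

\medskip
\noindent\textbf{Conventions:} The field $\kk$ is algebraically closed, of any characteristic. Modules are right modules and paths are composed from right to left. We write $|a|$ for the degree of $a$ and $\len\gamma$ for the length of a path $\gamma$. A derived equivalence is an equivalence of derived categories given by a dg bimodule, and $\DPic(A)$ is the group of isomorphism classes of such autoequivalences of $D(A)$.

\section{Gentle algebras, formal generators and Hochschild cohomology}

\subsection{Gentle algebras}

\begin{definition}\label{def:gentle}
A \textbf{graded gentle algebra} is an algebra $A=\kk Q/I$, where $Q$ is a finite quiver whose arrows have integer degrees and $I$ is generated by paths of length two, such that
\begin{enumerate}[label=(\alph*)]
\item at most two arrows start, and at most two arrows end, at each vertex;
\item for each arrow $a$, at most one path $ba$ of length two lies in $I$, and at most one does not;
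\item for each arrow $a$, at most one path $ab$ of length two lies in $I$, and at most one does not.
\end{enumerate}
We do not require $A$ to be finite dimensional.
\end{definition}

As in \cite{CSSS}, let $\cB$ be the set of paths not in $I$, and let $\Gamma$ be the set of paths whose subpaths of length two all lie in $I$. A cycle is \textbf{complete} if its square is in $\Gamma$, \textbf{cocomplete} if its square is in $\cB$, and \textbf{primitive} if it is not a proper power. A path in $\Gamma$ (or in $\cB$) that repeats an arrow runs along a complete (or cocomplete) cycle. A primitive cycle of either kind repeats no arrow, and two of the same kind that share an arrow are rotations of each other. For a primitive cocomplete cycle $\alpha$, the sum $z_\alpha$ of its rotations commutes with all elements of $A$.

We use three known results about an \emph{ungraded finite dimensional} gentle algebra $A'$.
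\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The indecomposable objects of $K^b(\proj A')$ are the string complexes and the band complexes \cite{BM}. A band complex has a non-split self-extension, obtained by doubling the size of its Jordan block. So an indecomposable $Y$ with $\Hom(Y,Y[1])=0$ is a string complex.
\item\label{R2} If the quiver of $A'$ is a forest, then $A'$ is derived equivalent to a product of path algebras of type $\mathbb A$ \cite{AH,Happel}. So the morphism spaces between indecomposables of $K^b(\proj A')$ have dimension at most one.
\item\label{R3} If $Y\in K^b(\proj A')$ and $\Hom(Y,Y[1])=0$, then $\End(Y)$ is Morita equivalent to a gentle algebra \cite{SZ}.
\end{enumerate}

\subsection{Twisted complexes and weights}

Let $A$ be a graded algebra. A \textbf{twisted complex} of length at most $\ell$ is a dg module $(V\otimes A,\delta)$, where $V$ is a finite dimensional graded vector space with a filtration $0=V_0\subseteq\dots\subseteq V_\ell=V$ such that $\delta(V_i\otimes A)\subseteq V_{i-1}\otimes A$. We denote it by $(V,\delta)$ and view $\delta$ as an element of $\End(V)\otimes A$. The retracts of these objects form the subcategory $\langle A\rangle_\ell$ of objects built from $A$ in $\ell$ steps \cite{BvdB}, and $\per A$ is the union of these subcategories. For every $Y\in\per A$ the object $Y\oplus Y[1]$ is isomorphic to a twisted complex, being the cone of an idempotent endomorphism of one.

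We write $\add T$ for the closure of $T$ under finite sums, retracts \emph{and shifts}.

\begin{lemma}\label{lem:add}
If $T$ is a formal generator and $\add T'=\add T$, then $T'$ is a formal generator and $\End^*(T')$ is graded Morita equivalent to $\End^*(T)$.
\end{lemma}

\begin{proof}
Let $B=\End^*(T)$. A derived equivalence that takes $T$ to $B$ takes $T'$ to a finitely generated graded projective generator with zero differential. The endomorphism dg algebra of such a module has zero differential.
\end{proof}

Let $\Lambda$ be a free abelian group of finite rank. A \textbf{weight grading} on $A$ is an algebra grading $A=\bigoplus A^n_\lambda$ by $\ZZ\times\Lambda$ that refines the given one. It amounts to an action of the torus $H=\Hom(\Lambda,\kk^\times)$, with $t$ acting in weight $\lambda$ by the scalar $t^\lambda$. Let $\per^\Lambda A$ be the perfect derived category of weighted dg modules, whose differentials have weight zero. Let $(\lambda)$ be the shift of weights and $F\colon\per^\Lambda A\to\per A$ the forgetful functor. Then
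\begin{equation}\label{eq:cover}
\Hom(FX,FX'[n])=\bigoplus_{\lambda\in\Lambda}\Hom(X,X'[n](\lambda)).
\end{equation}
We will treat two cases together:
\begin{itemize}
\item[(G)] $A$ is graded gentle, $\Lambda=\ZZ^{Q_1}$, and the weight of a path records how many times it passes through each arrow;
\item[(F)] $A$ is a finite dimensional graded algebra with an arbitrary weight grading.
\end{itemize}
In both cases each $A^n_\lambda$ is finite dimensional, so $\per^\Lambda A$ is Hom-finite and Krull--Schmidt. Moreover, $A$ is a finite module over a finitely generated central subalgebra $R$ with homogeneous generators of even degree. We take $R=\kk$ in case~(F), and the subalgebra generated by the elements $z_\alpha^2$ in case~(G). Consequently $\End^*(Y)$ is a finite $R$-module, and a noetherian ring, for every $Y\in\per A$.

\subsection{Hochschild cohomology and the Euler class}

A Hochschild cochain of degree $d$ of a graded algebra $A$ is a sequence $x=(x_n)_{n\geq0}$ of maps $x_n\colon A^{\otimes n}\to A$ of degree $d-n$. We call $n$ the \textbf{arity}. The space $\HH^d(A)$ is the product of its components of fixed arity. Each $Y\in\per A$ has a multiplicative characteristic map $\chi_Y\colon\HH^*(A)\to\End^*(Y)$, natural in $Y$, and $\chi_A$ is the projection onto arity zero. A derived equivalence $g$ induces an isomorphism of Gerstenhaber algebras \cite{Keller03}, and
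\begin{equation}\label{eq:natural}
\chi_{gY}(gx)=g\bigl(\chi_Y(x)\bigr).
\end{equation}

A cochain of $A$ extends to the dg category of twisted complexes, first to matrices and then by inserting differentials in all possible ways. This extension is a quasi-inverse of restriction \cite{Lowen}. We need its components of arity zero and one: for $f\colon(V,\delta)\to(V',\delta')$ they are
\[
x^0(\delta)=\sum_n\pm x_n(\delta,\dots,\delta),\qquad
x^1(f)=\sum\pm x_n(\delta',\dots,\delta',f,\delta,\dots,\delta).
\]
Both sums are finite. If $(V,\delta)$ has length at most $\ell$, only arities $n<\ell$ contribute to the first. For a $1$-cocycle $x$, the element $x^0(\delta)$ represents $\chi_{(V,\delta)}(x)$, and the signs are such that
\begin{equation}\label{eq:cocycle}
x^1(df)=d\,x^1(f)+x^0(\delta')f-(-1)^{|f|}f\,x^0(\delta).
\end{equation}
When $x$ is a derivation of degree zero, $x^0$ and $x^1$ apply $x$ to the matrix entries and \eqref{eq:cocycle} is the Leibniz rule.

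A \textbf{connection} for $x$ on $(V,\delta)$ is an element $\eta\in\End(V)\otimes A$ of degree zero with $d\eta=x^0(\delta)$. If $\eta$ and $\eta'$ are connections on the source and the target, then \eqref{eq:cocycle} shows that
\begin{equation}\label{eq:nabla}
\nabla f=x^1(f)+\eta'f-f\eta
\end{equation}
is a chain endomorphism of the complex of morphisms.

If $A$ has a weight grading, let $x_\lambda$ be the part of $x$ that raises weights by $\lambda$. It is a cocycle if $x$ is, and on given arguments almost all the $x_\lambda$ vanish. So for $Y\in\per A$ and $t\in H$ we have a finite sum
\begin{equation}\label{eq:laurent}
\chi_Y(tx)=\sum_\lambda t^\lambda\chi_Y(x_\lambda).
\end{equation}

Now let $T$ be a formal generator, let $B=\End^*(T)$, and fix a derived equivalence $\Phi\colon D(B)\to D(A)$ with $\Phi(B)=T$. The \textbf{Euler class} $\xi\in\HH^1(A)$ is the image under $\Phi$ of the derivation $b\mapsto|b|b$. For $u\in\kk^\times$, let $\sigma_u\in\DPic(A)$ be the image of the automorphism $b\mapsto u^{|b|}b$.

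\begin{lemma}\label{lem:euler}
The Euler class has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sigma_u\xi=\xi$, and $\chi_T(\sigma_ux)=u\chi_T(x)$ for all $x\in\HH^1(A)$. For every $Y\in\per A$, the function $u\mapsto\chi_Y(\sigma_ux)$ is a Laurent polynomial.
\item We have $\chi_T([\xi,z])=0$ for all $z\in\HH^0(A)$.
\item If $T$ is a twisted complex, then any cocycle representing $\xi$ has a connection on $T$ such that $\nabla$ acts on $B^n$ as multiplication by $n$, for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check (i) and (ii) over $B$, where $\chi_T$ becomes the projection onto arity zero. The component of arity zero of $x$ lies in $B^1$, and \eqref{eq:laurent} applies to $B$ with weight equal to degree. This gives (i). The component of arity zero of $[\xi,z]$ is $\pm|z_0|z_0$ with $z_0\in B^0$, and this gives (ii).

The zigzag that compares the Hochschild complexes of quasi-isomorphic dg algebras respects the subcomplexes of cochains of positive arity, and also the operators that their cocycles induce on cohomology. So the restriction of $\xi$ to the endomorphism dg algebra of $T$ has a representative whose component of arity zero vanishes and whose component of arity one induces $b\mapsto|b|b$. The restriction of the given cocycle differs from it by the coboundary of a cochain $y$. Up to sign, $y_0$ is the required connection, and $y_1$ is a homotopy between $\nabla$ and that component of arity one.
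\end{proof}

\begin{example}\label{ex:kronecker}
Let $A$ be the Kronecker algebra, so that $\per A\simeq D^b(\mathbb P^1)$, and let $T=\cO\oplus\cO_p$. Then $B$ has two vertices, arrows $a$ and $b$ in opposite directions of degrees $0$ and $1$, and the relation $ba=0$. A one-dimensional torus fixing $p$ acts on $B$ with weights equal to degrees, so $T$ is a formal generator. For general $p$ it is not invariant under $H$, so an autoequivalence is needed in Theorem~\ref{thm:gradable} below. The group of graded outer automorphisms is $\mathrm{PGL}_2(\kk)$ for $A$ and $\kk^\times$ for $B$.
\end{example}

\section{The orbit of the Euler class}

In this section we are in case (G) or (F), and we fix $T$, $\Phi$ and $\xi$ as above. Let $G$ be the subgroup of $\DPic(A)$ generated by $H$ and the $\sigma_u$. By \eqref{eq:natural}, the subspace
\[
K=\{x\in\HH^1(A):\chi_{gT}(x)=0\text{ for all }g\in G\}
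\]
is stable under $G$. Let $U$ be the span of the orbit $G\xi$ in $\HH^1(A)/K$. We first show that $U$ is finite dimensional, although $\HH^1(A)$ need not be, even in case~(F).

\subsection{Gentle algebras}

Let $A$ be graded gentle. As it is a Koszul algebra, $\HH^*(A)$ is computed by the complex of pairs $(\gamma,\alpha)$ of parallel paths with $\gamma\in\Gamma$ and $\alpha\in\cB$; see \cite{CSSS}, and \cite{Opper2,BSSWW} for the graded setting. Such a pair has arity $\len\gamma$ and degree $\len\gamma-|\gamma|+|\alpha|$. The cup product is concatenation up to sign, and
\[
d(\gamma,\alpha)=\sum_{b\in Q_1}\pm(b\gamma,b\alpha)+\sum_{a\in Q_1}\pm(\gamma a,\alpha a),
\]
where terms that are not pairs of the above kind are omitted. We call the remaining terms the left and right \emph{extensions} of $(\gamma,\alpha)$.

In the next lemma and proposition, $C$ runs over the primitive complete cycles with $|C|=\len C$, and $\alpha$ over the primitive cocomplete cycles with $|\alpha|=0$, one in each rotation class. Their first arrows are $b$ and $c$, respectively. The lemma is a weak form of the computations just cited. We include a proof to cover all gradings and all characteristics.

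\begin{lemma}\label{lem:HH1}
The combinations of the classes $(bC^m,b)$ and $(c,c\alpha^m)$ with $m\geq1$, with infinite sums allowed in the first family, form a subspace of finite codimension of $\HH^1(A)$. For each $C$ there is a cocycle $z_C$ of degree zero and positive arity such that $(bC^m,b)=\pm(b,b)\smile z_C^m$.
\end{lemma}

\begin{proof}
Split the complex into blocks by linking each pair to its extensions. Every block contains a pair $(\gamma,\beta)$ whose paths share neither their first nor their last arrow. If both paths are trivial, the block consists of finitely many pairs $(e,e)$ and $(a,a)$, with $e$ a vertex and $a$ an arrow.

Suppose that $(\gamma,\beta)$ is not of this kind, and does not consist of a complete or cocomplete cycle and a trivial path. By gentleness it has at most one left extension $(a'\gamma,a'\beta)$ and at most one right extension $(\gamma a,\beta a)$. The pair $(a'\gamma a,a'\beta a)$ exists exactly when both do, and the block has no other elements. So the block is acyclic unless $(\gamma,\beta)$ has no extension. In that case neither path repeats an arrow, which leaves finitely many possibilities.

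Suppose that $\gamma=D^m$, with $D$ a primitive complete cycle, and that $\beta$ is trivial. Let $n=\len D-|D|$. The block consists of the pairs $(\gamma',s(\gamma'))$ in degree $mn$ and $(a\gamma',a)$ in degree $mn+1$, where $\gamma'$ is a rotation of $\gamma$ with source $s(\gamma')$ and first arrow $a$. The pairs of the second kind are cohomologous up to sign. The block contributes to $\HH^1(A)$ only if $n=0$ or $m=n=1$. Cocomplete cycles are treated in the same way, and the first claim follows.

The Koszul dual of $A$ has basis $\Gamma$, with an arrow $a$ in degree $1-|a|$. In it, the sum of the rotations of $C$ is central and has degree zero. It therefore defines a cocycle $z_C$, which is a signed sum of the pairs $(C',s(C'))$ over the rotations $C'$ of $C$. The formula follows by concatenation.
\end{proof}

\begin{proposition}\label{prop:finiteG}
In case \textup{(G)}, the space $U$ is finite dimensional.
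\end{proposition}

\begin{proof}
Let $\mathfrak n$ be the set of $z\in\HH^0(A)$ such that $\chi_Y(z)$ is nilpotent for every $Y\in\per A$. It is stable under $\DPic(A)$. The objects on which $z$ acts nilpotently form a thick subcategory, so the condition can be tested on any generator. In particular $z_C\in\mathfrak n$, because $\chi_A(z_C)=0$.

The elements of $\chi_T(\mathfrak n)$ are central and nilpotent in the noetherian ring $B$, so they generate a nilpotent ideal. Hence there is $N\geq1$ with $\chi_T(z)^N=0$ for all $z\in\mathfrak n$. By \eqref{eq:natural}, we get $\chi_{gT}(z_C)^N=0$ for all $g\in G$. Let $K_0$ be the space of all combinations, finite or not, of the classes $(bC^m,b)$ with $m\geq N$. Each of them is a finite sum of multiples of the classes $z_C^N$, so $K_0\subseteq K$.

Let $Z$ be the degree zero part of the centre of $A$, modulo its nilradical, and consider the linear map
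\[
\psi\colon\HH^1(A)\to\prod_\alpha Z,\qquad
x\mapsto\bigl(\chi_A([x,z_\alpha])\bigr)_\alpha=\pm\bigl(x_1(z_\alpha)\bigr)_\alpha .
\]
It vanishes on $K_0$, whose elements have no component of arity one. It also vanishes on $G\xi$, because $[g\xi,z_\alpha]=g[\xi,g^{-1}z_\alpha]$ lies in $\mathfrak n$ by Lemma~\ref{lem:euler}(ii). The derivation $(c,c\alpha^m)$ sends $z_\alpha$ to $z_\alpha^{m+1}$ and kills $z_{\alpha'}$ for $\alpha'\neq\alpha$, so $\psi$ is injective on the span of these derivations. By Lemma~\ref{lem:HH1}, this span together with $K_0$ has finite codimension. Thus $\ker\psi/K_0$ is finite dimensional, and $U$ is a subquotient of it.
\end{proof}

\subsection{Finite dimensional algebras}

Here there is no description of $\HH^1(A)$ to rely on, and we bound the objects $gA$ instead.

\begin{lemma}\label{lem:bounded}
In case \textup{(F)}, there is an integer $L$ such that $gA\in\langle A\rangle_L$ for all $g\in G$.
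\end{lemma}

\begin{proof}
Put $Y=A\oplus A[1]$ and $W_n=(H\times\kk^\times)^n$. For $w=(t_1,u_1,\dots,t_n,u_n)\in W_n$ let $g_w=t_1\sigma_{u_1}\cdots t_n\sigma_{u_n}$. The images of the $W_n$ increase and exhaust $G$. The two tori act by automorphisms of $A\otimes\cO(H)$ and of $B\otimes\cO(\kk^\times)$. Extending scalars and composing these with $\Phi^{\pm1}$, we obtain a perfect module over $A\otimes\cO(W_n)$ with fibre $g_wA$ at $w$. So there is a twisted complex over $A\otimes\cO(W_n)$, of some length $\ell_n$, with fibre $g_wY$ at $w$.

\textsc{Step 1.} Call a dg module $(P,\delta)$ \emph{minimal} if $P$ is a finitely generated graded projective module and $\delta P\subseteq P\rad A$. A homotopy equivalence between minimal modules is an isomorphism, by Nakayama's lemma.

Let $(P',\delta)$ be any dg module with $P'$ finitely generated graded projective. Its reduction modulo $\rad A$ is the sum of its cohomology and a contractible module. Lifting this decomposition, we find graded projective submodules $P$ and $P''$ such that
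\begin{equation}\label{eq:split}
P\oplus P''\oplus P''[-1]\to P',\qquad(p,q,q')\mapsto p+q+\delta q',
\end{equation}
is bijective. The dg submodule $P''+\delta P''$ is contractible and is a graded direct summand. The quotient by it is thus homotopy equivalent to $(P',\delta)$, and it is a minimal module with underlying module $P$. In particular, each $gY$ has a minimal model, unique up to isomorphism.

\textsc{Step 2.} Among the minimal models of the objects $gY$, choose one whose underlying module $P$ has the least dimension. Let $M$ be the affine variety of minimal differentials on $P$, with its action of the connected group $\Aut(P)$. Let $W_n^\circ$ be the set of $w\in W_n$ such that $g_wY$ has a minimal model in $M$, and let $M_n\subseteq M$ be the set of all these models. For large $n$ both are non-empty.

The bijectivity of \eqref{eq:split} is an open condition on $\delta$. So every point of $W_n^\circ$ has a neighbourhood $\Omega$ in $W_n$ on which $g_wY$ is homotopy equivalent to $(P,\delta(w))$, with $\delta(w)$ regular in $w$. Each $\delta(w)$ is minimal, by the choice of $P$. Hence $W_n^\circ$ is open, and $M_n$ is a finite union of irreducible constructible sets $\Aut(P)\cdot\delta(\Omega)$. Any two of the open sets $\Omega$ have dense intersection, so by the uniqueness of minimal models these constructible sets have the same closure.

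The closures of the $M_n$ thus form an increasing chain of irreducible closed subsets of $M$. It is constant, equal to $\overline M$, from some index $m$ on. Let $M^\circ$ be the interior of $M_m$ in $\overline M$. It is non-empty and stable under $\Aut(P)$.

\textsc{Step 3.} Call $g\in G$ \emph{good} if $gY$ has a minimal model in $M^\circ$. For each $n$, the set of $w\in W_n$ with $g_w$ good is open. If $g$ is good, then $gY\cong g_wY$ for some $w\in W_m$, and so $gA\in\langle A\rangle_\ell$ with $\ell=\ell_m$.

Now let $g\in G$ be arbitrary. The maps $w\mapsto gg_w$ and $w\mapsto g_w^{-1}$ are induced by morphisms $W_n\to W_{n'}$. So the conditions that $gg_w$ be good and that $g_w^{-1}$ be good define open subsets of $W_n$. For large $n$ both are non-empty, and then they meet. This gives $h\in G$ such that $gh$ and $h^{-1}$ are good, and
\[
gA=(gh)(h^{-1}A)\in\langle ghA\rangle_\ell\subseteq\langle A\rangle_{\ell^2}.\qedhere
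\]
\end{proof}

\begin{proposition}\label{prop:finiteF}
In case \textup{(F)}, the space $U$ is finite dimensional.
\end{proposition}

\begin{proof}
If $T\in\langle A\rangle_\ell$, then $gT\in\langle A\rangle_{\ell L}$ for all $g\in G$. So $K$ contains every class whose components of arity less than $\ell L$ vanish. These classes form a subspace of finite codimension.
\end{proof}

\subsection{Conjugating the Euler class}

For $g\in G$, replacing $\Phi$ by $g\Phi$ replaces $T$, $\xi$ and $\sigma_u$ by $gT$, $g\xi$ and $g\sigma_ug^{-1}$.

\begin{proposition}\label{prop:conjugate}
After such a replacement, we have $\chi_T(\xi_\lambda)=0$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
The maps $\chi_{gT}$ separate the points of the finite dimensional space $U$. So \eqref{eq:laurent} and Lemma~\ref{lem:euler}(i) show that $H$ and $\kk^\times$ act algebraically on $U$. The image of $G$ in $\mathrm{GL}(U)$ is generated by two tori, and is therefore a closed connected subgroup \cite[Proposition~2.2]{Borel}. Its maximal tori are conjugate \cite[Corollary~11.3]{Borel}. Hence there is $g\in G$ such that all the $g\sigma_ug^{-1}$ commute with $H$ on $U$.

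Make the replacement by this $g$, keeping the spaces $K$ and $U$. It remains true that $\xi$ defines an element of $U$ and that $\chi_T$ vanishes on $K$. For $t\in H$ we have $\sigma_ut\xi\equiv t\sigma_u\xi=t\xi$ modulo $K$. Lemma~\ref{lem:euler}(i) then gives $u\chi_T(t\xi)=\chi_T(t\xi)$ for all $u$. Thus $\chi_T(t\xi)=0$ for all $t$, and we conclude by \eqref{eq:laurent}.
\end{proof}

\section{Weights on formal generators}

We remain in case (G) or (F). The usual way to show that an object admits a grading starts from the vanishing of its self-extensions. For a formal generator the substitute is that $\nabla$ acts by $0$ on $B^0$ and by $1$ on $B^1$, and these scalars differ in every characteristic.

\subsection{Lifting a formal generator}

\begin{lemma}\label{lem:retract}
Let $T=(V,\delta)$ be a twisted complex that is a formal generator. If $\chi_T(\xi_\lambda)=0$ for all $\lambda$, then $T$ is a retract of $FX$ for some $X\in\per^\Lambda A$.
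\end{lemma}

\begin{proof}
Represent $\xi$ by a cocycle and let $\eta$ be a connection as in Lemma~\ref{lem:euler}(iii). By hypothesis we can choose connections $\eta^{(\lambda)}$ on $T$ for the cocycles $\xi_\lambda$ with $\lambda\neq0$, almost all of them zero. Then $\eta^{(0)}=\eta-\sum_{\lambda\neq0}\eta^{(\lambda)}$ is a connection for $\xi_0$.

Fix a homomorphism $\nu\colon\Lambda\to\ZZ$ and extend scalars to $\kk[t^{\pm1}]$. Let $\tau$ be the automorphism of $A[t^{\pm1}]$ that multiplies elements of weight $\lambda$ by $t^{\nu(\lambda)}$. By multilinearity,
\[
\xi_\lambda^0(\tau\delta)=t^{-\nu(\lambda)}\,\tau\bigl(\xi_\lambda^0(\delta)\bigr).
\]
It follows that $\eta_t=\sum_\lambda t^{-\nu(\lambda)}\tau(\eta^{(\lambda)})$ is a connection for $\xi$ on $(V,\tau\delta)$, and it specializes to $\eta$ at $t=1$.

Let $\mathcal H$ be the complex of morphisms from $(V,\delta)$ to $(V,\tau\delta)$ over $A[t^{\pm1}]$. With the connections $\eta$ and $\eta_t$, formula \eqref{eq:nabla} defines a $\kk[t^{\pm1}]$-linear chain endomorphism $\nabla$ of $\mathcal H$. Put $s=t-1$ and $N=H^1(\mathcal H)$. As $\mathcal H/s\mathcal H$ is the endomorphism complex of $T$, there is an exact sequence
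\[
H^0(\mathcal H)\longrightarrow B^0\longrightarrow N\xrightarrow{\ s\ }N\longrightarrow B^1
\]
compatible with $\nabla$. So $\nabla$ is zero on the kernel of $s$, and is the identity on $N/sN$.

We claim that $s$ is injective on $N$. Suppose that $y\neq0$ and $sy=0$. The module $N$ is finite over the noetherian ring $R[t^{\pm1}]$, so its $s$-power torsion is killed by a fixed power of $s$. We can therefore write $y=s^jy'$ with $j$ maximal. We have $\nabla y'=y'+sy''$ for some $y''$, and then
\[
0=\nabla y=y+s^{j+1}y''.
\]
This contradicts the choice of $j$ and proves the claim. Consequently there is a closed morphism $(V,\delta)\to(V,\tau\delta)$ of degree zero that is homotopic to the identity at $t=1$.

Apply this to a basis $\nu_1,\dots,\nu_r$ of $\Hom(\Lambda,\ZZ)$, with variables $t_i$, automorphisms $\tau_i$ and morphisms $f_i$. The composite $(\tau_1\cdots\tau_{r-1}f_r)\circ\dots\circ(\tau_1f_2)\circ f_1$ restricts to a morphism of dg $A$-modules
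\[
f\colon T\to\widetilde T=\Bigl(V\otimes A\otimes\kk[\Lambda],\ \sum_\lambda\delta_\lambda t^\lambda\Bigr),
\]
where $\delta_\lambda$ is the part of $\delta$ with entries of weight $\lambda$. Its composite with the evaluation $\widetilde T\to T$ at $t=1$ is homotopic to the identity. If we give $V$ weight $0$ and $t^\lambda$ weight $-\lambda$, then $\widetilde T$ is a weighted dg module. Since $\delta$ is strictly triangular and has finitely many components, $\widetilde T$ is an increasing union of weighted twisted complexes. One of them contains the image of $f$, and we take it as $X$.
\end{proof}

In case (G) the category $\per A$ need not be Krull--Schmidt, so retracts require an argument.

\begin{lemma}\label{lem:trace}
If $T$ is a retract of $FX$, with $X\in\per^\Lambda A$, then $\add T=\add FX'$ for some direct summand $X'$ of $X$.
\end{lemma}

\begin{proof}
The noetherian algebra $\Sigma=\End^*(FX)$ is graded by $\ZZ\times\Lambda$, by \eqref{eq:cover}. Let $p\in\Sigma^0$ be an idempotent with image $T$, and let $J=\Sigma p\Sigma$. The image of $\sum_\lambda p_\lambda t^\lambda$ in $(\Sigma/J)\otimes\kk[\Lambda]$ is an idempotent that vanishes at $t=1$. It therefore vanishes there to every order, and so it is zero. Thus every $p_\lambda$ lies in $J$, and $J$ is a homogeneous ideal.

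Write $1=\sum q_i$ with primitive orthogonal idempotents of the finite dimensional algebra $\Sigma^0_0=\End(X)$, and let $q$ be the sum of those that lie in $J$. The image $\bar J$ of $J$ in $\bar\Sigma=\Sigma/\Sigma q\Sigma$ contains none of the remaining idempotents. So $\bar J^0_0\subseteq\rad\bar\Sigma^0_0$, which means that $\bar J$ lies in the graded Jacobson radical of $\bar\Sigma$. As $\bar J$ is finitely generated and $\bar J^2=\bar J$, the graded Nakayama lemma gives $\bar J=0$. Hence $\Sigma p\Sigma=\Sigma q\Sigma$, and we take for $X'$ the image of $q$.
\end{proof}

\begin{theorem}\label{thm:gradable}
In case \textup{(G)} or \textup{(F)}, let $T$ be a formal generator of $\per A$. There are $g\in\DPic(A)$ and $X\in\per^\Lambda A$ such that $\add gT=\add FX$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:add} we may replace $T$ by $T\oplus T[1]$. Then every $gT$ is isomorphic to a twisted complex, and we apply Proposition~\ref{prop:conjugate} and Lemmas~\ref{lem:retract} and~\ref{lem:trace} in turn.
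\end{proof}

\subsection{Some consequences}

This subsection concerns arbitrary finite dimensional graded algebras, and it is not used in Section~\ref{sec:gentle}.

\begin{lemma}\label{lem:formal}
Let $\mathcal E$ be a weighted dg algebra with finite dimensional cohomology $B$. If $\mathcal E$ is formal as a dg algebra, then it is formal as a weighted dg algebra.
\end{lemma}

\begin{proof}
Choose a minimal $A_\infty$-model $(B,m)$ of $\mathcal E$ that respects weights, and an $A_\infty$-isomorphism $f\colon(B,m)\to(B,m_2)$ with $f_1=\id$. The maps $\rho_t=ftf^{-1}$ give an action of $H$ on $(B,m_2)$ by $A_\infty$-automorphisms, with components regular in $t$. Suppose that
\[
\rho_tt^{-1}=\id+y(t)+\cdots,
\]
where $y(t)$ has arity $n\geq2$ and the dots have higher arity. Then $y(tt')=y(t)+t\cdot y(t')$. As $H$ is a torus, $y(t)=y-t\cdot y$ for some $y=\sum_{\lambda\neq0}y_\lambda$.

Let $L$ be the set of maps $y'$ of arity $n$ such that $(B,m_2)$ has an $A_\infty$-automorphism $\id+y'+\cdots$. It is closed under addition. It is also closed under scalars, because conjugation by $b\mapsto u^{|b|}b$ multiplies $y'$ by $u^{1-n}$ and $\kk$ is algebraically closed. Since $L$ contains $\sum(1-t^\lambda)y_\lambda$ for all $t$, it contains each $y_\lambda$, and hence $y$.

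Choose an automorphism $h=\id+y+\cdots$ and replace $f$ by $h^{-1}f$. This changes $f$ only in arities at least $n$, and it replaces $y(t)$ by $-y+y(t)+t\cdot y=0$. By induction on $n$ we obtain in the limit an $f$ that commutes with $H$, and so respects weights.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $A$ and $B$ be derived equivalent finite dimensional graded algebras. For every weight grading on $A$ there is a weight grading on $B$, by the same group, such that $A$ and $B$ are derived equivalent by means of a weighted dg bimodule.
\end{theorem}

\begin{proof}
Let $T\in\per A$ be the image of $B$. By Theorem~\ref{thm:gradable} we may assume that $\add T=\add FX$. Let $X_i$ be an indecomposable summand of $X$. The finite dimensional $\Lambda$-graded algebra $\End(FX_i)$ has a local component of weight zero, so it is local \cite{GG}. As $\per A$ is Krull--Schmidt, $T$ is a sum of shifts of the $FX_i$, and so $T\cong FX'$ for some $X'$. The derived endomorphism algebra of $FX'$ then has a weighted model, and Lemma~\ref{lem:formal} applies to it.
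\end{proof}

Given a weight grading by $\ZZ$, define the \textbf{regraded algebra} $A^\natural$ by placing $A^n_\lambda$ in degree $n-\lambda$, with product $a*b=(-1)^{\lambda m}ab$ for $a\in A^n_\lambda$ and $b\in A^m_\mu$.

\begin{corollary}\label{cor:tilting}
Let $A$ and $B$ be derived equivalent finite dimensional graded algebras. For some weight grading of $A$ by $\ZZ$, the ungraded algebra underlying $B$ is the endomorphism algebra of a tilting object of $\per A^\natural$.
\end{corollary}

\begin{proof}
Give $B$ weights equal to its degrees, and transfer them to $A$ by Theorem~\ref{thm:transfer}. The formulas defining $A^\natural$ also apply to weighted dg modules and bimodules, with unchanged differentials. They give isomorphisms of the categories of weighted dg modules that preserve quasi-isomorphisms, so $A^\natural$ and $B^\natural$ are derived equivalent. Finally, $B^\natural$ is concentrated in degree zero, and multiplication by $(-1)^{n(n-1)/2}$ on $B^n$ identifies it with the algebra underlying $B$.
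\end{proof}

\section{Formal generators of gentle algebras}\label{sec:gentle}

We are now in case (G). Fix $X\in\per^\Lambda A$ such that $FX$ is a formal generator. Let $X_1,\dots,X_r$ represent the indecomposable summands of $X$ up to isomorphism and shifts of degree and weight.

\begin{lemma}\label{lem:pure}
There are an additive map $w\colon\Lambda\to\kk$ and scalars $c_1,\dots,c_r$ such that
\[
\Hom(X_i,X_j[n](\lambda))\neq0\implies n-w(\lambda)=c_j-c_i\ \text{ in }\kk.
\]
In particular, $\Hom(X_i,X_i[1])=0$.
\end{lemma}

\begin{proof}
Replacing $X$ by $X\oplus X[1]$, we may assume that it is a weighted twisted complex $(V,\delta)$. Let $\xi$ be a cocycle representing the Euler class of $FX$, with a connection $\eta$ as in Lemma~\ref{lem:euler}(iii). Since $\delta$ has weight zero, the weight zero part $\eta_0$ of $\eta$ is a connection for $\xi_0$. The corresponding operator $\nabla_0$ is the weight zero part of $\nabla$, so it too acts on $\End^n(FX)$ as multiplication by $n$.

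The degree of a path is determined by its weight. So a cochain of degree one and weight zero has arity one, and $\xi_0$ is a derivation that preserves weights. Such a derivation kills the vertices and rescales the arrows. It therefore acts in weight $\lambda$ by a scalar $w(\lambda)$, with $w$ additive.

Let $\theta$ act on the part of $V$ of weight $\mu$ by $w(\mu)$. Then $\xi_0^1(f)+[\theta,f]=w(\lambda)f$ for every $f\in\End(V)\otimes A$ of weight $\lambda$. Taking $f=\delta$, we see that $\theta$ is also a connection for $\xi_0$. So $\zeta=\eta_0-\theta$ defines an element of $\End(X)$, and
\[
[\zeta,f]=(n-w(\lambda))f\qquad\text{for all }f\in\Hom(X,X[n](\lambda)).
\]
In particular $\zeta$ is central in $\End(X)$. It acts on $X_i$ as a scalar $c_i$ plus a nilpotent endomorphism, since $\End(X_i)$ is local. The only possible eigenvalue of $[\zeta,-]$ on $\Hom(X_i,X_j[n](\lambda))$ is thus $c_j-c_i$.
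\end{proof}

We pass to coverings. Let $\Pi$ be the free group on $Q_1$, with abelianization $\Lambda$. Let $A^\Pi$ be the category given by the quiver with vertices $Q_0\times\Pi$ and arrows $(s(a),\pi)\to(t(a),a\pi)$, bound by the lifts of the relations of $A$. Define $A^\Lambda$ in the same way. The degree of arrows extends to a homomorphism $\Lambda\to\ZZ$, so after shifting their objects both categories are concentrated in degree zero. This gives equivalences
\[
\per^\Lambda A\simeq K^b(\proj A^\Lambda),\qquad\per^\Pi A\simeq K^b(\proj A^\Pi),
\]
where $\per^\Pi A$ is defined using $\Pi$-graded dg modules. Formula \eqref{eq:cover} holds for $\Pi$ as well, and the push-down functor $\per^\Pi A\to\per^\Lambda A$ is faithful.

In both coverings, every finite set of vertices lies in a finite convex one. For $\Lambda$ we use a box in $\ZZ^{Q_1}$. For $\Pi$ the quiver is a forest, and we use finite subtrees. So any finite set of objects lies in a full subcategory $K^b(\proj A')$, where $A'$ is an ungraded finite dimensional gentle algebra, whose quiver is a forest in the case of $\Pi$.

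By Lemma~\ref{lem:pure} and \ref{R1}, each $X_i$ is a string complex. Strings lift along coverings, so $X_i$ is the push-down of an indecomposable object $Y_i$ of $\per^\Pi A$. Let $\cC$ be the full subcategory of $\per^\Pi A$ whose objects are the translates of the $Y_i$ under $\ZZ\times\Pi$. This group is torsion-free and minimal complexes have finite support, so the objects of $\cC$ are pairwise non-isomorphic and the group permutes them freely. By \eqref{eq:cover}, the orbit algebra of $\cC$ is
\[
B'=\End^*(FX_1\oplus\dots\oplus FX_r).
\]

\begin{lemma}\label{lem:C}
The category $\cC$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its morphism spaces have dimension at most one.
\item The endomorphism algebra of a finite sum of distinct objects is gentle.
\item Given objects $Y$ and $Y''$, there are only finitely many objects $Y'$ such that $\cC(Y,Y')\neq0$ and $\cC(Y',Y'')\neq0$.
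\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \ref{R2}. For (ii), define the \emph{charge} of an object of $\cC$ with push-down $X_j[n](\lambda)$ to be $n-w(\lambda)-c_j\in\kk$. By Lemma~\ref{lem:pure}, there are no non-zero morphisms between objects of different charges. It thus suffices to treat a sum $Y$ of objects of a single charge. The shift raises charges by $1$, so $\Hom(Y,Y[1])=0$. The algebra $\End(Y)$ is basic, and it is gentle by \ref{R3}.

For (iii), grade $B'$ by the sum of the coordinates of the weight, which we call length. As $B'$ is a finite $R$-module, this grading is bounded below and has finite dimensional components. The spaces $\cC(Y,Y')$ and $\cC(Y',Y'')$ are homogeneous subspaces of $B'$, and the sum of their lengths depends only on $Y$ and $Y''$. If both are non-zero, the length of the first lies in a fixed finite interval. The spaces $\cC(Y,Y')$ for distinct $Y'$ are independent in $B'$, so only finitely many $Y'$ occur.
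\end{proof}

\begin{proposition}\label{prop:gentle}
The algebra $B'$ is graded gentle.
\end{proposition}

\begin{proof}
Call a non-zero morphism between distinct objects of $\cC$ \emph{irreducible} if it does not factor through a third object. Let $f$ be any non-zero morphism between distinct objects. By Lemma~\ref{lem:C}(iii), all factorizations of $f$ into non-isomorphisms take place in one finite full subcategory. Its radical is nilpotent, so there is a longest such factorization, and its factors are irreducible.

For each ordered pair of objects that admits an irreducible morphism, choose one. As the action of $\ZZ\times\Pi$ is free, we can make these choices invariantly. They form a quiver $\widetilde Q$ that generates $\cC$. Let $\widetilde I$ be generated by the paths of length two that vanish in $\cC$.

Consider finitely many arrows of $\widetilde Q$, and a finite full subcategory of $\cC$ that contains their ends. This subcategory has a gentle presentation by Lemma~\ref{lem:C}(ii). Our arrows remain irreducible in it, so by Lemma~\ref{lem:C}(i) they are non-zero multiples of distinct arrows of that presentation. It follows that $(\widetilde Q,\widetilde I)$ satisfies conditions (a), (b) and (c) of Definition~\ref{def:gentle}. It also follows that any finite set of paths not in $\widetilde I$ is linearly independent in $\cC$.

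Hence $\cC\cong\kk\widetilde Q/\widetilde I$, compatibly with the free action of $\ZZ\times\Pi$. Passing to orbits, we obtain a gentle presentation of $B'$ with $r$ vertices and homogeneous arrows.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $A$ be a graded gentle algebra, and let $B$ be a graded algebra derived equivalent to $A$. Then $B$ is graded Morita equivalent to a graded gentle algebra. If $B$ is finite dimensional and basic, then it is itself graded gentle.
\end{theorem}

\begin{proof}
We have $B\cong\End^*(T)$ for a formal generator $T$ of $\per A$. By Theorem~\ref{thm:gradable} we may assume that $\add T=\add FX$, with $X\in\per^\Lambda A$. By Lemma~\ref{lem:add}, the object $FX$ is a formal generator and $B$ is graded Morita equivalent to the algebra $B'$ of Proposition~\ref{prop:gentle}. If $B$ is finite dimensional and basic, it is the endomorphism algebra of a sum of shifts of the indecomposable projective $B'$-modules, each taken once. Such shifts change only the degrees of the arrows.
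\end{proof}

Forgetting degrees, we obtain the closure of the whole class of algebras studied in \cite{CSSS}.

\begin{corollary}
An algebra derived equivalent to a gentle algebra, of finite or infinite dimension, is Morita equivalent to a gentle algebra. \qed
\end{corollary}

\section{Geometric surface interpretation}

A connected graded gentle algebra $A$ that is homologically smooth or finite dimensional has an associated graded marked surface $S_A$ \cite{HKK,LP,OPS}. The vertices of the quiver are the arcs of a dissection of $S_A$ in which each polygon contains exactly one stop, possibly a fully stopped boundary component. These are the \emph{formal dissections} of a surface without orbifold points. Conversely, each graded formal dissection of $S_A$ defines a graded gentle algebra with surface $S_A$. Opper \cite{Opper1} proves, in characteristic different from $2$, that two such algebras are derived equivalent if and only if their graded marked surfaces are isomorphic. The homologically smooth case is due to \cite{JSW}.

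\begin{corollary}\label{cor:surface}
Suppose that the characteristic of $\kk$ is not $2$. Let $A$ be a connected graded gentle algebra that is homologically smooth or finite dimensional. A graded algebra is derived equivalent to $A$ if and only if it is graded Morita equivalent to the algebra of a graded formal dissection of $S_A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a graded algebra derived equivalent to $A$ is graded Morita equivalent to a graded gentle algebra $B'$. Connectedness, smoothness and finite dimensionality are derived invariants, so Opper's theorem gives $S_{B'}\cong S_A$. This isomorphism carries the dissection that defines $B'$ to $S_A$. The converse is the other direction of the same theorem.
\end{proof}

This is the conjecture of \cite{BSW} for surfaces without orbifold points, with derived equivalence understood as in our conventions. Morita equivalence cannot be left out of the statement, since matrix algebras over $A$ are derived equivalent to $A$.

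\begin{remark}
For a surface with orbifold points and a finite dimensional graded skew-gentle algebra $A$, Theorem~\ref{thm:gradable} and Corollary~\ref{cor:tilting} still apply. They show that the algebra underlying any graded algebra derived equivalent to $A$ is the endomorphism algebra of a tilting object over a regrading of $A$. To reach the conjecture in this way one would still have to identify those tilting objects with dissections, and we have not done this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AbS} M. Abouzaid and I. Smith, \emph{The symplectic arc algebra is formal}, Duke Math. J. 165 (2016).

\bibitem{APS} C. Amiot, P.-G. Plamondon and S. Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. 29 (2023).

\bibitem{AH} I. Assem and D. Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra 9 (1981).

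\bibitem{ASk} I. Assem and A. Skowro\'nski, \emph{Iterated tilted algebras of type $\tilde A_n$}, Math. Z. 195 (1987).

\bibitem{BSW} S. Barmeier, S. Schroll and Z. Wang, \emph{Partially wrapped Fukaya categories of orbifold surfaces}, arXiv:2407.16358.

\bibitem{BW} S. Barmeier and Z. Wang, \emph{Fukaya categories of orbifold surfaces in representation theory}, arXiv:2602.17370.

\bibitem{BM} V. Bekkert and H. Merklen, \emph{Indecomposables in derived categories of gentle algebras}, Algebr. Represent. Theory 6 (2003).

\bibitem{BSSWW} X. Bian, S. Schroll, A. Solotar, X.-C. Wang and C. Wen, \emph{Hochschild cohomology of graded skew-gentle algebras: Gerstenhaber algebra structure and geometric interpretation}, arXiv:2601.05325.

\bibitem{BvdB} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

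\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{CSSS} C. Chaparro, S. Schroll, A. Solotar and M. Su\'arez-\'Alvarez, \emph{The Hochschild cohomology and the Tamarkin-Tsygan calculus of gentle algebras}, arXiv:2311.08003.

\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem{Happel} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{HZS} B. Huisgen-Zimmermann and M. Saor\'in, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{JSW} H. Jin, S. Schroll and Z. Wang, \emph{A complete derived invariant and silting theory for graded gentle algebras}, arXiv:2303.17474.

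\bibitem{Kaledin} D. Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. 7 (2007).

\bibitem{Keller94} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{Keller03} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{LP} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020).

\bibitem{Lowen} W. Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, Compos. Math. 144 (2008).

\bibitem{Opper1} S. Opper, \emph{Autoequivalences of Fukaya categories of surfaces and graded gentle algebras}, arXiv:2510.11543.

\bibitem{Opper2} S. Opper, \emph{Hochschild cohomology of graded gentle algebras and intrinsic formality}, arXiv:2601.06018.

\bibitem{OPS} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

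\bibitem{Pan} S. Pan, \emph{Compatible gradings on dg models and cluster equivalence}, arXiv:2611.04328.

\bibitem{Rickard} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989).

\bibitem{Rouquier} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem{SZ} J. Schr\"oer and A. Zimmermann, \emph{Stable endomorphism algebras of modules over special biserial algebras}, Math. Z. 244 (2003), 515--530.

\bibitem{SS} P. Seidel and J. Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012).

\end{thebibliography}

\end{document}
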